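\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathrm X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\Large\bf Necessary and sufficient conditions for the consistency of
invariant kernels, and the Gauss variational problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The standard existence theorems for the Gauss variational problem on
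noncompact sets assume Fuglede's condition of consistency, an abstract
form of Cartan's theorem that the positive measures of finite Newtonian
energy form a complete space. Which invariant kernels satisfy it? We
prove that a nonnegative, locally integrable, positive definite,
isotropic kernel on $\R^n$, $n\ge2$, is consistent if and only if its
mean value is zero. No monotonicity, maximum principle, or further
condition on the Fourier transform is needed. We obtain a complete
criterion on every two-point homogeneous space other than the line. For
strictly positive definite kernels it is also necessary and sufficient
for the completeness theorem, and for the solvability of all Gauss
problems whose weight is dominated by a potential of finite energy. For
kernels on $\R^n$, $n\ge1$, that are only translation invariant, a
nonincreasing majorant $\Psi$ at infinity guarantees consistency if and
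only if $\int^\infty\Psi(r)^{3/2}r^{n/2-1}\,dr<\infty$. The critical
rate of decay is therefore $|x|^{-n/3}$.

\vskip.2cm {\sl Subject classification}: 31C15, 31C12, 42A82.

\vskip.1cm {\sl Key words:} consistent kernel, perfect kernel, strong
completeness, Gauss variational problem
\end{abstract}

\section{Introduction}\label{sec:intr}

The variational method of Gauss and Frostman produces measures of minimal
energy on compact sets. Its extension to noncompact sets began with
Cartan's discovery~\cite{Car} that the positive measures of finite
Newtonian energy are complete in the energy norm. Fuglede~\cite{F1}
isolated the property behind this theorem, called it {\it consistency},
and based on it a theory of capacities in locally compact spaces.

Consistency has since become the basic hypothesis of the subject. It is
assumed in the theory of balayage for general kernels~\cite{F4} and in
Zorii's work on the scalar and vector Gauss variational problems
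\cite{Z13,Z14,Z24}. For instance, the solvability criterion of~\cite{Z14}
is expressed through the orthogonal projection onto the cone of positive
measures carried by a closed set, and consistency is what makes this
projection exist. The aim of the present paper is to find out when the
hypothesis holds.

We first fix the notions needed to state the question. Let $\X$ be a
second countable, locally compact Hausdorff space. A {\it kernel\/} is a
symmetric, lower semicontinuous function
$\kappa:\X\times\X\to[0,\infty]$. The {\it potential\/} and the {\it
mutual energy\/} of Radon measures are
\[\kappa(x,\mu):=\int\kappa(x,y)\,d\mu(y),\qquad
\kappa(\mu,\nu):=\int\kappa\,d(\mu\otimes\nu).\]
Let $\E^+$ be the cone of all $\mu\ge0$ with $\kappa(\mu,\mu)<\infty$,
let $\E^+_F$ be its part carried by a set~$F$, and put $\E:=\E^+-\E^+$.
The kernel is {\it positive definite\/} if
$\|\nu\|^2:=\kappa(\nu,\nu)\ge0$ whenever this is defined, and {\it
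strictly\/} so if, in addition, $\|\nu\|=0$ only for $\nu=0$. The
seminorm $\|\cdot\|$ determines the {\it strong\/} topology on~$\E$.
Convergence on continuous functions of compact support is called {\it
vague}. A positive definite kernel is {\it consistent\/} if strong Cauchy
nets in~$\E^+$ converge strongly to their vague cluster points.

\begin{problem}\label{pr}
Which positive definite kernels, invariant under the motions or the
translations of the space, are consistent?
\end{problem}

The classical answers are sufficient conditions. Deny~\cite{D1,D2}
treated convolution kernels on~$\R^n$ whose Fourier transform is a
positive function which, together with its reciprocal, is of slow growth.
This covers the Riesz kernels. Fuglede \cite[Section~7]{F1} treated
convolution squares of nonnegative functions on locally compact groups.
On~$\R^n$, both classes have absolutely continuous spectrum. The examples
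in current use are the Riesz, Green, logarithmic and Deny kernels
(see~\cite{Z24}), and we know of no earlier explicit condition that is
both necessary and sufficient.

We solve Problem~\ref{pr} completely for kernels invariant under all
motions, on every two-point homogeneous space of dimension at least two
(Theorem~\ref{th:iso}). In the Euclidean case the answer reads as
follows.

\begin{proposition}\label{pr:eucl}
Let $\kappa(x,y)=k(|x-y|)$ be a locally integrable, positive definite
kernel on~$\R^n$, $n\ge2$. Then $\kappa$ is consistent if and only if
\begin{equation}\label{mean}
\lim_{R\to\infty}R^{-n}\int_{|x|<R}k(|x|)\,dx=0.
\end{equation}
If $\kappa$ is strictly positive definite, then \eqref{mean} is also
necessary and sufficient for $\E^+$ to be strongly complete.
\end{proposition}

This is false on the line, and it is false in every dimension if rotation
invariance is dropped, even for smooth kernels tending to zero. For
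translation invariant kernels we find the exact condition on a majorant
at infinity under which Cartan's theorem holds (Theorem~\ref{th:decay}).
In particular, the bound $O(|x|^{-p})$ guarantees it precisely when
$p>n/3$. By comparison, Plancherel's theorem gives absolute continuity of
the spectrum only when $p>n/2$.

The difficulty is that bounded energy does not imply bounded mass. Larger
and larger charges can recede to infinity and still leave a nonzero
potential behind. In the isotropic case we show that such a potential is
a superposition of nonnegative plane waves. Letting the same charges
recede a second time, we deduce that the spectral measure of the kernel
has an atom. The Euclidean plane is a borderline case, which is settled
by the recurrence of a one-dimensional random walk. The counterexamples
for translation invariant kernels are generalized Riesz products whose
factors are built from random Bohr sets.

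Sections~\ref{sec:prel} and~\ref{sec:standing} contain definitions and
standing assumptions. The main results and some examples are given in
Section~\ref{sec:main}. Theorems~\ref{th:iso} and~\ref{th:decay} are
proved in Sections~\ref{sec:proof1} and~\ref{sec:proof2}, with the
auxiliary results collected in Sections~\ref{sec:aux}, \ref{sec:escape}
and~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prel}

All kernels are from now on positive definite. We write $\varepsilon_x$
for the unit mass at~$x$, $S(\mu)$ for the support of~$\mu$, and
$\langle g,\mu\rangle:=\int g\,d\mu$. The letters $c,C$ denote positive
constants, and $\asymp$ means that a ratio lies between two such
constants.

The following facts from~\cite{F1} are used without comment. The
Cauchy--Schwarz inequality holds in~$\E$. On positive measures, the
energy and the integral of a nonnegative lower semicontinuous function
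are increasing and vaguely lower semicontinuous. Every $\mu\in\E^+$ is
the strong limit of its traces on an exhausting sequence of compact sets.
If $\kappa>0$ on the diagonal, strongly bounded subsets of~$\E^+$ are
vaguely relatively compact.

\begin{definition}[Fuglede \cite{F1,F2}]
A kernel is {\it consistent\/} if it has one of the following equivalent
properties.
\begin{itemize}
\item[(C$_1$)] If $\mu$ is a vague cluster point of a strong Cauchy net
$(\mu_s)\subset\E^+$, then $\|\mu_s-\mu\|\to0$.
\item[(C$_2$)] If a strongly bounded net $(\mu_s)\subset\E^+$ tends
vaguely to~$\mu$, then $\kappa(\nu,\mu_s)\to\kappa(\nu,\mu)$ for all
$\nu\in\E$.
\end{itemize}
A consistent, strictly positive definite kernel is called {\it perfect}.
\end{definition}

Let $F\subset\X$ be closed, let $g>0$ be a continuous weight on~$F$, and
let $\chi\in\E$. The {\it Gauss variational problem\/} asks for a
minimizer of
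\[G_\chi(\mu):=\|\mu\|^2+2\kappa(\chi,\mu)\quad\text{over all
$\mu\in\E^+_F$ with $\langle g,\mu\rangle=1$.}\]
Even for the Newtonian kernel and $g=1$ there may be no minimizer if $F$
has infinite capacity. The weighted counterpart of finite capacity is
\begin{equation}\label{dom}
g\le\kappa(\cdot,\nu)\ \text{ on $F$, for some }\nu\in\E^+.
\end{equation}

\begin{definition}
A kernel has {\it property\/}~(G) if the Gauss variational problem is
solvable for all $F$, $g$, $\chi$ such that \eqref{dom} holds and
admissible measures exist.
\end{definition}

The next lemma is standard (cf.~\cite{F1,F4}).

\begin{lemma}\label{l:G}
Let $\kappa$ be consistent and strictly positive on the diagonal. Then
$\E^+_F$ is strongly complete for every closed~$F$, and $\kappa$ has
property~{\rm(G)}.
\end{lemma}

\begin{proof}
Completeness follows from (C$_1$) and vague compactness. Since
$G_\chi(\mu)=\|\chi+\mu\|^2-\|\chi\|^2$, a minimizing sequence $(\mu_j)$
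is strongly bounded. We may assume that it tends vaguely to some
$\lambda\in\E^+_F$, and then $G_\chi(\lambda)\le\lim G_\chi(\mu_j)$
by~(C$_2$). The integrals of $g$ and of $\kappa(\cdot,\nu)-g$ are both
vaguely lower semicontinuous on~$\E^+_F$, while their sum is continuous
along $(\mu_j)$ by~(C$_2$). Hence $\langle g,\lambda\rangle=1$.
\end{proof}

\section{Standing assumptions}\label{sec:standing}

In the sequel $\X$ is a connected Riemannian manifold with distance~$d$,
volume~$dx$ and origin~$o$. We put $|x|:=d(o,x)$ and $B_R:=\{|x|<R\}$.
The kernel is assumed to be invariant under a closed, unimodular,
transitive group $\Gamma$ of isometries. We also assume that $\|\mu\|>0$
for some $\mu\in\E^+$, since otherwise $\kappa$ is trivially consistent.

If $\kappa(o,o)$ were zero, the Cauchy--Schwarz inequality would give
$\kappa\equiv0$. By lower semicontinuity and invariance there is
therefore $r_0>0$ such that
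\begin{equation}\label{diag}
\kappa(x,y)\ge c\quad\text{whenever }d(x,y)\le r_0.
\end{equation}
We write
\[V(R):=\int_{B_R}\kappa(o,x)\,dx,\]
which is finite by Lemma~\ref{l:dense} below.

\subsection{Two-point homogeneous spaces}\label{sec:two}

The space $\X$ is {\it two-point homogeneous\/} if its isometries act
transitively on the pairs of points at any given distance. A kernel
invariant under all isometries has the form $k(d(x,y))$ and is called
{\it isotropic}. Functions and measures invariant under the isometries
fixing~$o$ are called {\it radial}, and are identified with functions and
measures on $[0,\infty)$. We recall some classical facts; see
\cite{H,Ko,W}.

A noncompact two-point homogeneous space of dimension $n\ge2$ is either
$\R^n$ or a hyperbolic space over a real division algebra of dimension
$\ell\in\{1,2,4,8\}$. We normalize the latter so that its largest
sectional curvature is~$-1$. Put $\rho:=0$ for $\R^n$ and
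$\rho:=(n+\ell-2)/2$ otherwise. Let $d\theta$ be the uniform probability
measure on the unit tangent sphere $\mathbb S$ at~$o$, and let
$\gamma_\theta$ be the geodesic ray with direction~$\theta$. The limit
\begin{equation}\label{bus}
\xi_\theta(x):=\lim_{r\to\infty}\bigl[d(x,\gamma_\theta(r))-r\bigr]
\end{equation}
exists uniformly in~$\theta$. In $\R^n$ it equals $-x\cdot\theta$. In a
hyperbolic space, for $|x|=r$,
\begin{equation}\label{ball}
e^{\xi_\theta(x)}\ \text{ has the same distribution as }\
|\cosh r-\zeta\sinh r|,
\end{equation}
where $\zeta$ is the projection of a uniformly distributed unit vector
of~$\R^n$ onto the algebra~$\R^\ell$. The density of $\zeta$ in the unit
ball is proportional to $(1-|\zeta|^2)^{(n-\ell-2)/2}$.

The {\it spherical functions\/}
\[\Omega_z(x):=\int e^{(z-\rho)\xi_\theta(x)}\,d\theta,\qquad
z\in Z:=[0,\rho]\cup i[0,\infty),\]
are real, radial and bounded by $\Omega_z(o)=1$. For a bounded radial
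measure $\mu$ put $\hat\mu(z):=\langle\Omega_z,\mu\rangle$. We shall use
the following properties.
\begin{itemize}
\item[(S$_1$)] $\int\Omega_z(d(x,y))\,d\mu(y)=\Omega_z(x)\hat\mu(z)$.
\item[(S$_2$)] If $s\in[0,\rho]$, then $\Omega_s>0$. If moreover $z\ne s$
and $\operatorname{Re}z\le s$, then $|\Omega_z|\le\Omega_s$ and
$\Omega_z(r)/\Omega_s(r)\to0$ as $r\to\infty$.
\item[(S$_3$)] In $\R^n$, $\Omega_0=1$. In a hyperbolic space, for
$r\ge1$, the sphere of radius~$r$ has area ${}\asymp e^{2\rho r}$, while
$\Omega_0(r)\asymp re^{-\rho r}$ and $\Omega_s(r)\asymp e^{(s-\rho)r}$
for each $s\in(0,\rho]$.
\item[(S$_4$)] (Bochner--Godement.) If $k(d(x,y))$ is finite, continuous
and positive definite, then $k=\int\Omega_z\,dm(z)$ for a unique bounded
measure $m\ge0$ on~$Z$, its {\it spectral measure}.
\end{itemize}
In the situation of (S$_4$) we write
$s_0:=\max\{\operatorname{Re}z:z\in S(m)\}$. By (S$_1$), the energy of a
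bounded radial measure~$\mu$ then equals $\int\hat\mu^2\,dm$.

\section{Description of consistent kernels}\label{sec:main}

\subsection{Main results}

\begin{definition}
An isotropic kernel on a noncompact two-point homogeneous space is {\it
critical\/} if $V(R)\asymp\int_{B_R}\Omega_s\,dx$ as $R\to\infty$ for
some $s\in[0,\rho]$. In $\R^n$ this means $V(R)\asymp R^n$. In a
hyperbolic space it means
\[V(R)\asymp Re^{\rho R}\quad\text{or}\quad V(R)\asymp e^{\tau R}\
\text{ for some }\tau\in(\rho,2\rho].\]
\end{definition}

\begin{theorem}\label{th:iso}
Let $\X$ be a noncompact two-point homogeneous space of dimension
$n\ge2$. An isotropic kernel $\kappa$ on $\X$ is consistent if and only
if it is not critical. If $\kappa$ is strictly positive definite, the
following assertions are equivalent:
\begin{itemize}
\item[\rm(i)] $\kappa$ is not critical;
\item[\rm(ii)] $\kappa$ is perfect;
\item[\rm(iii)] $\E^+$ is strongly complete;
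\item[\rm(iv)] $\kappa$ has property {\rm(G)}.
\end{itemize}
\end{theorem}

On a compact space $\X$, every invariant kernel is consistent by
Lemma~\ref{l:tail}. The only two-point homogeneous space left is the
line. It is included in the second main result.

\begin{theorem}\label{th:decay}
Let $n\ge1$ and let $\Psi:(0,\infty)\to(0,\infty)$ be nonincreasing. In
order that every kernel $\kappa(x,y)=k(x-y)$ on~$\R^n$ with
\begin{equation}\label{maj}
k(x)\le\Psi(|x|)\quad\text{for all large }|x|
\end{equation}
be consistent, it is necessary and sufficient that
\begin{equation}\label{test}
\int_1^\infty\Psi(r)^{3/2}\,r^{n/2-1}\,dr<\infty.
\end{equation}
If \eqref{test} fails, there is a strictly positive definite kernel
$k\in C^\infty(\R^n)$ satisfying \eqref{maj} for which $\E^+$ is strongly
incomplete, property {\rm(G)} fails, and $\varepsilon_0$ has no
orthogonal projection onto $\E^+_{\Z^n\setminus\{0\}}$.
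\end{theorem}

Note that Theorem~\ref{th:iso} decides the question for each individual
kernel, whereas Theorem~\ref{th:decay} decides it for each majorant.
Together they remove the hypothesis of consistency from the known theory
for large classes of kernels.

\begin{corollary}
Let $\kappa$ be a noncritical kernel as in Theorem~{\rm\ref{th:iso}}, or
a translation invariant kernel satisfying \eqref{maj} and~\eqref{test}.
\begin{itemize}
\item[\rm(a)] Every $\chi\in\E$ has an orthogonal projection onto
$\E^+_F$, for every closed~$F$.
\item[\rm(b)] Every Suslin set is capacitable for the energy capacity.
\item[\rm(c)] Let $(A_i)$ be a countable, locally finite family of closed
sets with signs $\alpha_i=\pm1$, each compact or of finite interior
capacity. Suppose that the unions $A^+$ and $A^-$ of the positive and the
negative sets are disjoint, and that $\kappa$ is bounded on
$A^+\times A^-$. Let $\chi\in\E$, let $a_i>0$ with $\sum a_i<\infty$, and
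let $g\asymp1$ be continuous. Then $G_\chi(\sum\alpha_i\mu^i)$ attains
its minimum over the vector measures $(\mu^i)$ of finite energy with
$\mu^i\in\E^+_{A_i}$ and $\langle g,\mu^i\rangle=a_i$, provided that such
measures exist.
\end{itemize}
\end{corollary}

Indeed, for consistent kernels (a) follows from Lemma~\ref{l:G}, (b) is
proved in \cite[Section~3]{F4}, and (c) is \cite[Theorem~8.1]{Z13} (see
also \cite[Theorem~5.1]{Z14}).

\subsection{Examples}

\begin{example}
The estimate $k(x)=O\bigl(|x|^{-n/3}(\log|x|)^{-p}\bigr)$ guarantees
consistency if and only if $p>2/3$.
\end{example}

\begin{example}
Let $k_1$ be the kernel on the line provided by Theorem~\ref{th:decay}
for $\Psi(r)=r^{-1/3}$. It is even and has mean value zero, so
Proposition~\ref{pr:eucl} fails for $n=1$. Nevertheless, for every
$n\ge2$ the kernel $\int k_1(x\cdot\theta)\,d\theta$ on~$\R^n$ is
consistent, since it is isotropic and tends to zero.
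\end{example}

\begin{example}
On the real hyperbolic space of dimension~$n$, the kernel $e^{-td(x,y)}$
is positive definite for all $t>0$, see~\cite{FH}. Here $2\rho=n-1$. We
have $V(R)\asymp e^{(2\rho-t)R}$ if $t<2\rho$, and $V(R)=O(R)$ otherwise.
Hence this kernel is consistent if and only if $t\ge(n-1)/2$.
\end{example}

\section{Auxiliary results on invariant kernels}\label{sec:aux}

Let $\mathcal D^+$ consist of the measures $\varphi\,dx$ with
$\varphi\ge0$ continuous and compactly supported. We identify them with
their densities. The regularization used in the next lemma is classical
(cf.~\cite{D2,F1}).

\begin{lemma}\label{l:dense}
$\mathcal D^+$ is a strongly dense subset of~$\E^+$. The function
$\kappa(o,\cdot)$ is locally integrable, and $\kappa(\cdot,\varphi)$ is
finite and continuous for every $\varphi\in\mathcal D^+$.
\end{lemma}

\begin{proof}
For a probability measure $p$ on $\Gamma$ and $\mu\in\E^+$, put
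$p\mu:=\int\gamma\mu\,dp(\gamma)$. By Tonelli's theorem, invariance and
the Cauchy--Schwarz inequality,
\begin{equation}\label{aver}
\|p\mu\|\le\|\mu\|.
\end{equation}
Let $\mu\ne0$ have compact support and let $p$ have a continuous,
compactly supported density. Then $p\mu\in\mathcal D^+$, and $p$ can be
chosen so that the density of $p\mu$ is positive on any given compact
set. Hence $\mathcal D^+\subset\E^+$. It follows that $\kappa(x,\cdot)$
is locally integrable for almost every~$x$, and by invariance for
every~$x$. The formula
$\kappa(\gamma o,\varphi)=\int\kappa(o,y)\varphi(\gamma y)\,dy$ now gives
the continuity of $\kappa(\cdot,\varphi)$.

As $S(p)$ shrinks to the identity, $p\mu\to\mu$ vaguely, so that
$\liminf\kappa(\mu,p\mu)\ge\|\mu\|^2$. By~\eqref{aver},
\[\limsup\|p\mu-\mu\|^2\le2\|\mu\|^2-2\liminf\kappa(\mu,p\mu)\le0.\]
Since compactly supported measures are dense in $\E^+$, so is
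$\mathcal D^+$.
\end{proof}

\begin{definition}
A sequence $(\mu_j)\subset\E^+$ is {\it escaping\/} if it is strongly
bounded and each $S(\mu_j)$ is a compact subset of $\X\setminus B_j$.
\end{definition}

The following is a version, for invariant kernels, of Fuglede's
description of consistency in \cite[Section~3.2]{F4}.

\begin{lemma}\label{l:tail}
The kernel is consistent if and only if $\kappa(\varphi,\mu_j)\to0$ for
every $\varphi\in\mathcal D^+$ and every escaping sequence $(\mu_j)$.
\end{lemma}

\begin{proof}
Necessity is a particular case of (C$_2$). Conversely, the condition
implies that
\[\epsilon_R:=\sup\bigl\{\kappa(\varphi,\mu):\
\mu\in\E^+_{\X\setminus B_R},\ \|\mu\|\le1\bigr\}\to0\quad\text{as }
R\to\infty.\]
Let $\mu_s\to\mu$ vaguely with $\|\mu_s\|\le1$; then $\|\mu\|\le1$. Take
a compactly supported continuous function $\eta:\X\to[0,1]$ equal to $1$
on~$B_R$. Then
\[|\kappa(\varphi,\mu_s-\mu)|\le
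|\langle\eta\,\kappa(\cdot,\varphi),\mu_s-\mu\rangle|+2\epsilon_R,\]
and the first term tends to zero by Lemma~\ref{l:dense}. Thus (C$_2$)
holds for $\nu\in\mathcal D^+$, and by density for all $\nu\in\E$.
\end{proof}

\section{Potentials of measures escaping to infinity}\label{sec:escape}

In this section $\X$ is as in Theorem~\ref{th:iso} and $\kappa$ is
isotropic. Put $N:=2\rho+1$. A finite function $f\ge0$ on an interval is
said to be of {\it class\/}~$\mathcal L$ if
\[f(t)\le e^{N|t-t'|}f(t')\quad\text{for all }t,t'.\]

\begin{theorem}\label{th:key}
Let $k\in\mathcal L$, and let its spectral measure satisfy
$m(\{s_0\})=0$. Then $\langle k,\mu_j\rangle\to0$ for every escaping
sequence of radial measures.
\end{theorem}

The proof occupies the rest of the section. Note that
$\langle k,\mu_j\rangle=\int\hat\mu_j\,dm$ and that $(\hat\mu_j)$ is
bounded in $L^2(m)$. We may pass to subsequences freely.

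\subsection{Two limit potentials}

Suppose first that $s_0>0$. For $0<s<s_0$ we have $m([s,s_0])>0$ and, by
(S$_2$),
\[\hat\mu_j(s)^2\,m([s,s_0])\le\|\mu_j\|^2.\]
So $\hat\mu_j(s)$ is bounded. For $\operatorname{Re}z<s$ it follows that
\[|\hat\mu_j(z)|\le\hat\mu_j(s)\,\sup_{r\ge j}\,
|\Omega_z(r)|/\Omega_s(r)\to0.\]
Thus $\hat\mu_j\to0$ $m$-a.e. Being bounded in $L^2(m)$, this sequence
tends to zero in $L^1(m)$, as required.

From now on $s_0=0$. We may assume that $\hat\mu_j\to\Phi$ weakly in
$L^2(m)$, and we must show that $\Phi=0$. By (S$_1$),
\begin{align*}
h(x)&:=\lim_j\kappa(x,\mu_j)=\int\Omega_z(x)\Phi(z)\,dm(z),\\
H(x)&:=\lim_j\int h(d(x,y))\,d\mu_j(y)=\int\Omega_z(x)\Phi(z)^2\,dm(z).
\end{align*}
Both functions are radial, and $h\in\mathcal L$. Since $m(\{0\})=0$,
property (S$_2$) and dominated convergence give $H(r)/\Omega_0(r)\to0$.
It therefore suffices to prove that
\begin{equation}\label{goal}
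H(r)\ge c\,H(0)\,\Omega_0(r)\quad\text{for all }r\ge1,
\end{equation}
for then $\int\Phi^2\,dm=H(0)=0$.

For a continuous function $a\ge0$ on~$\mathbb S$, let $\mu_j^a$ be the
measure whose density with respect to $\mu_j$ equals $a(\theta)$ at the
point $\gamma_\theta(r)$.

\begin{lemma}\label{l:wave}
Let $f\in\mathcal L$ on $[0,\infty)$ and let $\langle f,\mu_j\rangle$ be
bounded. Along a subsequence, the limit
$f^\sharp(t):=\lim_j\int f(r+t)\,d\mu_j(r)$ exists for all $t\in\R$ and
is of class~$\mathcal L$. Along this subsequence, for all $a$ and~$x$,
\[\lim_j\int f(d(x,y))\,d\mu^a_j(y)=\int
a(\theta)f^\sharp(\xi_\theta(x))\,d\theta.\]
\end{lemma}

\begin{proof}
The functions $t\mapsto\int f(r+t)\,d\mu_j(r)$ are of class $\mathcal L$
on $[-j,\infty)$ and are bounded at $t=0$. By the Arzel\`a--Ascoli
theorem, a subsequence converges locally uniformly. It remains to note
that, by~\eqref{bus},
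$f(d(x,\gamma_\theta(r)))=(1+o(1))f(r+\xi_\theta(x))$ as $r\to\infty$,
uniformly in~$\theta$.
\end{proof}

Applying the lemma to $k$ and then to~$h$, we obtain
\begin{equation}\label{waves}
h(x)=\int k^\sharp(\xi_\theta(x))\,d\theta,\qquad
H(x)=\int h^\sharp(\xi_\theta(x))\,d\theta,\qquad h^\sharp(0)=H(0).
\end{equation}

\subsection{Proof of \eqref{goal} for $\X\ne\R^2$}

If $\X=\R^n$ with $n\ge3$, the first formula in \eqref{waves} reads
\[rh(r)=c\int_{-r}^rk^\sharp(t)\,(1-t^2/r^2)^{(n-3)/2}\,dt.\]
Hence $rh(r)$ is nondecreasing, which implies $h^\sharp(t)\ge h^\sharp(0)$
for $t\ge0$. The second formula then gives $H\ge H(0)/2$.

Let $\X$ be hyperbolic. We claim that, for $f\in\mathcal L$ on $\R$ and
$|x|=r\ge1$,
\begin{equation}\label{shadow}
\int f(\xi_\theta(x))\,d\theta\asymp
e^{-\rho r}\int_{-r}^rf(t)e^{\rho t}\,dt.
\end{equation}
In \eqref{ball} we have $\operatorname{Re}(1-\zeta)\ge0$, so that
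\[|\cosh r-\zeta\sinh r|=|e^{-r}+(1-\zeta)\sinh r|
\asymp\max\{e^{-r},|1-\zeta|e^r\}.\]
For $l=0,1,\dots$, the event $e^{-l-1}<|1-\zeta|/2\le e^{-l}$ has
probability ${}\asymp e^{-\rho l}$, because $\ell+(n-\ell-2)/2=\rho$. On
this event $\xi_\theta(x)=\max\{-r,r-l\}+O(1)$. Summation over $l$
proves~\eqref{shadow}.

By \eqref{waves} and \eqref{shadow}, the function $e^{\rho r}h(r)$ is
comparable on $[1,\infty)$ to a nondecreasing one. Consequently
$h^\sharp(t)\ge ce^{-\rho t}H(0)$ for $t\ge0$. A second application of
\eqref{shadow} gives $H(r)\ge cre^{-\rho r}H(0)$, which is \eqref{goal}
by~(S$_3$).

\subsection{Proof of \eqref{goal} for $\X=\R^2$}

Here the exponent $(n-3)/2$ is negative and the monotonicity used above
is lost. Identify $\mathbb S$ with $\R/2\pi\Z$, keeping the total measure
equal to~$1$. Put $e_\theta:=(\cos\theta,\sin\theta)$ and
$p(t):=k^\sharp(-t)$.

Let $\mathcal H$ be the Hilbert space of functions with reproducing
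kernel~$\kappa$. Translations act on it isometrically. For a compactly
supported measure~$\nu$, the potential $\kappa(\cdot,\nu)$ has norm
$\|\nu\|$ in~$\mathcal H$, and
$(f,\kappa(\cdot,\nu))_{\mathcal H}=\langle f,\nu\rangle$. Since
$\kappa\ge0$, the sequence $(\mu_j^a)$ is strongly bounded. By
Lemma~\ref{l:wave} its potentials converge pointwise, hence weakly
in~$\mathcal H$, to
\[h_a(x):=\int a(\theta)\,p(x\cdot e_\theta)\,d\theta.\]

Define measures on $\mathbb S$ by
\[d\Pi_{j,t}(\vartheta):=\Bigl[\int p(t+r\cos\vartheta)\,d\mu_j(r)\Bigr]
d\vartheta,\qquad t\in\R.\]
Then $\Pi_{j,t}\le e^{N|t-t'|}\Pi_{j,t'}$ and
$\Pi_{j,0}(\mathbb S)=\langle h,\mu_j\rangle\to H(0)$. Along a
subsequence, $\Pi_{j,t}$ therefore tends vaguely to a measure $\Pi_t$ for
every~$t$, and $\Pi_t\le e^{N|t-t'|}\Pi_{t'}$. For continuous $a,b\ge0$,
dominated convergence yields
\begin{equation}\label{corr}
\begin{split}
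\bigl(h_a,h_b(\cdot-x)\bigr)_{\mathcal H}&=\lim_j\int h_a(x+y)\,d\mu_j^b(y)\\
&=\int a(\theta)\int b(\theta+\vartheta)\,d\Pi_{x\cdot e_\theta}(\vartheta)\,d\theta.
\end{split}
\end{equation}
In particular $H(x)=\int\Pi_{x\cdot e_\theta}(\mathbb S)\,d\theta$. Put
\[u(t):=\Pi_t(\{0\}),\qquad\mathbb S':=\mathbb S\setminus\{0,\pi\}.\]
The three lemmas below give
\[\Pi_t(\mathbb S)\ge u(0)+\Pi_0(\mathbb S')\ge\tfrac12\Pi_0(\mathbb S)
\quad\text{for all }t.\]
Hence $H\ge H(0)/2$, which will complete the proof of
Theorem~\ref{th:key}.

\begin{lemma}\label{l:even}
The function $u$ is even, and $\Pi_0(\{\pi\})\le u(0)$.
\end{lemma}

\begin{proof}
Let $a\ge0$ be supported in $[-\delta,\delta]$ with
$\int a^2\,d\theta=1$, and let $\delta\to0$. The function
$\int a(\theta)a(\theta+\vartheta)\,d\theta$ takes values in $[0,1]$,
equals $1$ at $\vartheta=0$, and vanishes for $|\vartheta|>2\delta$.
Therefore \eqref{corr} gives
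\[\bigl(h_a,h_a(\cdot-te_0)\bigr)_{\mathcal H}\to u(t).\]
The left-hand side is even in~$t$, so $u$ is even. For
$b:=a(\cdot-\pi)$ we get in the same way
$(h_a,h_b)_{\mathcal H}\to\Pi_0(\{\pi\})$, while
$\|h_a\|^2_{\mathcal H}=\|h_b\|^2_{\mathcal H}\to u(0)$. Now apply the
Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
$\Pi_t(\mathbb S')$ does not depend on~$t$.
\end{lemma}

\begin{proof}
Let $f$ be continuous with compact support in $(-1,1)$, and let
$f_1(s):=f(s)/(\pi\sqrt{1-s^2})$, extended by zero. Then
\[\int f(\cos\vartheta)\,d\Pi_{j,t}(\vartheta)=\int\frac1r\int
f_1\Bigl(\frac{v-t}r\Bigr)p(v)\,dv\,d\mu_j(r).\]
For fixed $t$ and $r\to\infty$, the difference $f_1((v-t)/r)-f_1(v/r)$
tends to zero uniformly in~$v$ and eventually vanishes for $|v|\ge r$.
Moreover $r^{-1}\int_{-r}^rp(v)\,dv\le\pi h(r)$ by~\eqref{waves}, and
$\langle h,\mu_j\rangle$ is bounded. Hence $f(\cos\vartheta)$ has the
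same integral with respect to $\Pi_t$ and~$\Pi_0$. Let $f\uparrow1$.
\end{proof}

\begin{lemma}
The function $u$ is constant.
\end{lemma}

\begin{proof}
Write $s_+^{-1/2}$ for $s^{-1/2}$ if $s>0$ and for $0$ otherwise. We use
the classical balayage formula for this one-sided kernel: for $t>0$ and
$y\in\R$,
\begin{equation}\label{arcsine}
(t-y)_+^{-1/2}\ge\int_0^\infty(-ts-y)_+^{-1/2}\,\frac{ds}{\pi\sqrt s\,(1+s)}.
\end{equation}
For $y\ge0$ the right-hand side is zero. For $y<0$ equality holds,
because $\int_0^q[s(q-s)]^{-1/2}(1+s)^{-1}ds=\pi(1+q)^{-1/2}$.

Fix $\delta\in(0,1/2)$ and put
\[U_j(t):=\frac1\pi\int\frac1{\sqrt{2r}}\int_{(1-\delta)r}^\infty
(t+r-v)_+^{-1/2}\,p(v)\,dv\,d\mu_j(r).\]
This is a positive superposition of the functions $(t-y)_+^{-1/2}$. By
\eqref{arcsine},
\begin{equation}\label{super}
U_j(t)\ge\int_0^\infty U_j(-ts)\,\frac{ds}{\pi\sqrt s\,(1+s)},\qquad t>0.
\end{equation}
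On the other hand, for $0<\delta'<1$,
\[\Pi_{j,t}(\{\cos\vartheta>1-\delta'\})=\frac1\pi\int
\int_{t+(1-\delta')r}^{t+r}\frac{p(v)\,dv}{\sqrt{(t+r-v)(r-t+v)}}\,d\mu_j(r),\]
and here $(2-\delta')r<r-t+v<2r$. For any $t\in\R$ and
$j\ge2|t|/\delta$, comparison of the two integrals gives
\[\sqrt{1-\delta/4}\ \Pi_{j,t}(\{\cos\vartheta>1-\delta/2\})\le U_j(t)\le
\Pi_{j,t}(\{\cos\vartheta\ge1-2\delta\}).\]
The set on the left is open and the one on the right is closed. Hence
\[\sqrt{1-\delta/4}\ u(t)\le\liminf_jU_j(t)\le\limsup_jU_j(t)\le
\Pi_t(\{\cos\vartheta\ge1-2\delta\}).\]
Apply Fatou's lemma in \eqref{super} and then let $\delta\to0$. This
shows that $u$ itself satisfies~\eqref{super}. Since $u$ is even, the
continuous function $U(y):=u(e^y)\ge0$ satisfies
\[U(y)\ge\int_\R U(y+y')\,\frac{dy'}{2\pi\cosh(y'/2)}.\]
Thus $U$, evaluated along the random walk with this step density, is a
nonnegative supermartingale and converges almost surely. The steps have
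mean zero and an everywhere positive density. By the Chung--Fuchs
theorem~\cite{CF}, the walk visits every open interval infinitely often.
So $U$ is constant, and by evenness and continuity so is~$u$.
\end{proof}

\section{Proof of Theorem~\ref{th:iso}}\label{sec:proof1}

For a radial measure $\nu\ge0$, let $\nu_x$ be its image under an
isometry taking $o$ to~$x$. The convolution $\mu*\nu:=\int\nu_x\,d\mu(x)$
of radial measures is associative and commutative (see~\cite{H}), and
$\kappa(\mu,\nu)=\langle k,\mu*\nu\rangle$. By~\eqref{aver},
\begin{equation}\label{contr}
\|\mu*\nu\|\le\mu(\X)\,\|\nu\|.
\end{equation}
Let $\sigma_r$ be the uniform probability measure on $\{|x|=r\}$. For a
radial probability measure $\omega\in\E^+$, put
\[k_\omega(d(x,y)):=\kappa(\omega_x,\omega_y).\]
This is a bounded, positive definite function, and
$k_\omega=\kappa(\cdot,\omega*\omega)$. The $k_\omega$-energy of a radial
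measure $\mu$ is $\|\mu*\omega\|^2$.

Fix a radial probability measure $\beta\in\mathcal D^+$ supported
in~$B_1$. By Lemma~\ref{l:dense}, $k_\beta$ is continuous. Let $m$ be its
spectral measure and $s_0$ the corresponding number.

\begin{lemma}\label{l:crit}
The kernel $\kappa$ is critical if and only if $m(\{s_0\})>0$.
\end{lemma}

\begin{proof}
By (S$_2$), at infinity we have $k_\beta/\Omega_{s_0}\to m(\{s_0\})$, and
$k_\beta/\Omega_s\to0$ for $s>s_0$. If $0\le s<s'<s_0$, then
$k_\beta\ge m([s',\rho])\,\Omega_{s'}-m(Z)\,\Omega_0$, so that
$k_\beta/\Omega_s\to\infty$. Since $\int\Omega_s\,dx=\infty$, the same
limits hold for the ratios of the integrals over~$B_R$. Finally,
\begin{equation}\label{sandwich}
V(R-2)\le\int_{B_R}k_\beta\,dx\le V(R+2),
\end{equation}
and $\int_{B_{R+2}}\Omega_s\,dx\asymp\int_{B_R}\Omega_s\,dx$ by~(S$_3$).
\end{proof}

In $\R^n$, \eqref{sandwich} shows that the mean value of $k$ exists and
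equals $m(\{0\})$. Thus Proposition~\ref{pr:eucl} is contained in
Theorem~\ref{th:iso}, apart from the trivial case $k=0$.

\subsection{Noncritical kernels}

Let $m(\{s_0\})=0$. Let $w$ be the probability measure with density
$ce^{-N|x|}$, and put $\omega:=w*\beta=\beta*w$. Then $\omega\in\E^+$
by~\eqref{contr}. Its density is positive and of class~$\mathcal L$, so
$k_\omega\in\mathcal L$. By (S$_1$), the spectral measure of $k_\omega$
is $\hat w^2m$. Since $\hat w>0$ on $[0,\rho]$, this measure has the same
$s_0$ and no atom there.

Let $(\mu_j)$ be an escaping sequence for~$\kappa$, and let $\bar\mu_j$
be the average of $\mu_j$ over the isometries fixing~$o$. By \eqref{aver}
and \eqref{contr},
\[\|\bar\mu_j*\omega\|=\|\omega*\bar\mu_j\|\le\|\mu_j\|.\]
So $(\bar\mu_j)$ is an escaping sequence for~$k_\omega$. Any
$\varphi\in\mathcal D^+$ satisfies $\varphi\le C\,\omega*\omega$, and
Theorem~\ref{th:key} gives
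\[\kappa(\varphi,\mu_j)\le C\langle k_\omega,\mu_j\rangle=
C\langle k_\omega,\bar\mu_j\rangle\to0.\]
By Lemma~\ref{l:tail}, $\kappa$ is consistent. In view of
Lemma~\ref{l:G}, assertion (i) therefore implies (ii), (iii) and~(iv).

\subsection{Critical kernels}

Write $s:=s_0$ and let $m(\{s\})>0$. Put
\[\nu_R:=\sigma_R*\beta*\beta/\Omega_s(R),\qquad
f_R(z):=\Omega_z(R)/\Omega_s(R).\]
As $R\to\infty$, the functions $f_R$ tend boundedly on $S(m)$ to the
indicator of~$\{s\}$. We have
$\kappa(\nu_R,\nu_{R'})=\int\hat\beta^2f_Rf_{R'}\,dm$. Hence $(\nu_R)$ is
a strong Cauchy net, and
\[\|\nu_R\|^2\to E:=\hat\beta(s)^2\,m(\{s\})>0.\]
But $\nu_R\to0$ vaguely. Thus (C$_1$) fails and $\kappa$ is not
consistent.

Now let $\kappa$ be strictly positive definite. The potentials
$\kappa(\cdot,\nu_R)=\int\Omega_zf_R(z)\,dm(z)$ converge boundedly to
$g:=m(\{s\})\,\Omega_s$. Therefore
\begin{equation}\label{limg}
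\lim_{R\to\infty}\kappa(\nu_R,\mu)=\langle g,\mu\rangle
\end{equation}
for compactly supported $\mu\in\E^+$. Passing to the limit along traces
on compact sets, we obtain \eqref{limg} for all $\mu\in\E^+$.

Suppose that $\nu_R\to\lambda\in\E^+$ strongly. Then
$\kappa(\lambda,\mu)=\langle g,\mu\rangle$ for all $\mu\in\E^+$. By
strict positive definiteness this identity determines~$\lambda$, so
$\lambda$ is radial; clearly $\lambda\ne0$. By invariance and (S$_1$),
$\kappa(\sigma_r*\lambda,\mu)=\Omega_s(r)\langle g,\mu\rangle$, whence
$\sigma_r*\lambda=\Omega_s(r)\lambda$. The density of $\lambda*\beta$ at
distance $r$ from the origin is $\langle\beta,\sigma_r*\lambda\rangle$,
so it is a positive multiple of~$\Omega_s$. From \eqref{diag} and (S$_3$)
we get
\[\|\beta*\lambda\|^2\ge c\int\Omega_s^2\,dx=\infty,\]
contrary to \eqref{contr}. Thus $(\nu_R)$ has no strong limit in~$\E^+$,
and (iii) fails.

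Finally, consider the Gauss problem with $F=\X$, $\chi=0$ and the above
weight~$g$. Outside a compact set $g\le2\kappa(\cdot,\beta*\beta)$, and
on that set $g$ is dominated by the potential of a measure
in~$\mathcal D^+$. So \eqref{dom} holds. For an admissible~$\mu$,
relation \eqref{limg} gives
\[\lim_{R\to\infty}\|\mu-\nu_R/E\|^2=\|\mu\|^2-1/E.\]
Since $\langle g,\nu_R\rangle\to E$, the measures
$\nu_R/\langle g,\nu_R\rangle$ show that the infimum equals $1/E$. If
$\mu$ were a minimizer, $E\mu$ would be a strong limit of $(\nu_R)$,
which is impossible. Hence (iv) fails as well.\hfill$\square$

\section{Auxiliary trigonometric polynomials}\label{sec:poly}

For a trigonometric polynomial $Q$ on $\mathbb T^n=\R^n/\Z^n$, let
$\widehat Q(x)$, $x\in\Z^n$, denote its coefficients. Integrals of
polynomials are taken over~$\mathbb T^n$, and degrees are measured in the
maximum norm $|x|_\infty$.

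\begin{lemma}\label{l:block}
If \eqref{test} fails, there is a real, even trigonometric polynomial
$Q\ge-1$ such that $\widehat Q(0)=0$,
\[0\le\widehat Q(x)\le3\Psi(|x|_\infty)\quad(x\ne0),\qquad
\int Q^2\ge c,\qquad\int|Q|^3\le C,\]
where $c$ and $C$ depend only on~$n$.
\end{lemma}

The polynomial is a sum of many Fej\'er-type kernels with almost disjoint
spectra. This idea appears in Kaufman's work~\cite{Ka}, where the spectra
are arithmetic progressions. We use random Bohr sets on many scales at
once.

\begin{proof}
All constants in this proof depend only on~$n$. For $l\in\mathbb N$ put
\[R_l:=2^l,\qquad w_l:=\min\{\Psi(R_l),R_l^{-n/3}\},\qquad
e_l:=(R_l^nw_l^3)^{1/2}\le1.\]
Then $\sum e_l=\infty$. Given a large~$l_0$, we can thus choose a finite
set $T$ of integers $l\ge l_0$ such that $e_l\ge l^{-2}$ on~$T$ and
$1\le\sum_{l\in T}e_l\le2$. For $l\in T$ put
\[\delta_l:=\frac1{w_lR_l^n}=e_l^{-2/3}R_l^{-2n/3},\qquad
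q_l:=\Bigl\lfloor\frac{e_l}{2w_l}\Bigr\rfloor=
\bigl\lfloor\tfrac12e_l^{1/3}R_l^{n/3}\bigr\rfloor.\]
If $l_0$ is large enough, then
\begin{equation}\label{param}
\delta_l\le1/2,\qquad e_l/4\le q_lw_l\le e_l/2,\qquad
q_l\delta_l\le l\,2^{-nl/3}.
\end{equation}

{\it Step 1: a single summand.} Fix $l\in T$ and omit it from the
notation. Let $K_R$ be the Fej\'er kernel, so that
$\widehat K_R(x)=\prod_i(1-|x_i|/R)_+$, $0\le K_R\le R^n$ and
$\int K_R=1$. The periodic function
$\Lambda(s):=(1-\operatorname{dist}(s,\Z)/\delta)_+$ is positive definite
and has mean~$\delta$. For $\alpha\in\mathbb T^n$ define a polynomial $f$
by
\[\widehat f(x):=w\,\widehat K_R(x)\,\Lambda(\alpha\cdot x).\]
These coefficients are even, nonnegative and positive definite. Hence
$0\le f\le f(0)$, and $\int f=w$.

Divide $\R/\Z$ into at most $3/\delta$ arcs of length at most $\delta/2$.
One of them contains $\alpha\cdot x$ for at least
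$(R/2)^n\delta/3=2^{-n}/(3w)$ points $x\in\{0,\dots,R/2-1\}^n$.
Subtracting one of these points from all of them, we obtain equally many
points at which $\widehat f\ge2^{-n-1}w$. For large $l_0$ and every
$\alpha$ it follows that
\begin{equation}\label{lower}
\sum_{x\ne0}\widehat f(x)^2\ge cw.
\end{equation}

If $\alpha$ is uniformly distributed, then so is $\alpha\cdot x$ for
$x\ne0$. In that case the expectation of $f(t)$ is at most
$w+R^{-n}K_R(t)\le2$, so the event $f(0)\le4$ has probability at
least~$1/2$. From now on let $\alpha$ be uniformly distributed on this
event. Then $0\le f\le4$, and
\begin{equation}\label{expect}
\mathbf Ef(t)\le2w+2R^{-n}K_R(t),\qquad
\mathbf P\{\widehat f(x)\ne0\}\le4\delta\quad(x\ne0).
\end{equation}

{\it Step 2: the third moment.} For each $l\in T$ take $q_l$ such
summands, all of them independent, and let $P$ be their total sum. By
\eqref{param} and \eqref{expect},
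\[\mathbf EP\le2+Y,\qquad Y:=\sum_{l\in T}e_l^{1/3}R_l^{-2n/3}K_{R_l}.\]
Independence and the bound $0\le f\le4$ give
$\mathbf EP^3\le(\mathbf EP+4)^3$ at each point of~$\mathbb T^n$. Expand
$Y^3$, and in each term estimate the two Fej\'er kernels of lower order
by their maxima. With $e_l$ replaced by $0$ outside~$T$, this gives
\[\int Y^3\le6\sum_{i,i'\ge0}2^{-n(i+i')/3}\sum_l(e_le_{l-i}e_{l-i'})^{1/3}\le C,\]
since the inner sum is at most $2$ by H\"older's inequality. By Markov's
inequality, $\int P^3\le C$ with probability greater than~$1/2$.

{\it Step 3: overlaps.} Given $x\ne0$, let $l$ be the least integer
${}\ge l_0$ with $2^l>|x|_\infty$. Only summands of index ${}\ge l$ can
have a nonzero coefficient at~$x$. By \eqref{param} and \eqref{expect},
the probabilities of these independent events add up to at most
$Cl2^{-nl/3}$. So four of them occur with probability at most
$Cl^42^{-4nl/3}$. At most $2^{n(l+1)}$ points $x$ correspond to a
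given~$l$, and $\sum_{l\ge l_0}l^42^{-nl/3}$ is small for large~$l_0$.
Thus, with probability greater than $1/2$, at most three summands have a
nonzero coefficient at any $x\ne0$.

Fix $P$ with the properties obtained in Steps 2 and~3, and put
$Q:=P-\int P$. Since $\int P=\sum q_lw_l\in[1/4,1]$, we have $Q\ge-1$ and
$\int|Q|^3\le C$. By \eqref{lower}, $\int Q^2\ge c$. A summand of index
$l$ contributes to $\widehat Q(x)$ only if $R_l>|x|_\infty$, and then it
contributes at most $w_l\le\Psi(|x|_\infty)$. This gives the bound
for~$\widehat Q$.
\end{proof}

\section{Proof of Theorem~\ref{th:decay}}\label{sec:proof2}

\subsection{Sufficiency}

Assume \eqref{maj} and \eqref{test}. Fix $\varphi\in\mathcal D^+$ and put
$u:=\kappa(\cdot,\varphi)$. Let $R$ be large, and let $\mu\in\E^+$ be
carried by the shell $\{R\le|x|<2R\}$. On this shell $u\le C\Psi(R/2)$.
We estimate $\langle u,\mu\rangle$ in two ways.

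Let $\lambda_r$ denote Lebesgue measure on~$B_r$. The ball $B_{6R}$ is
covered by a bounded number of translates of~$B_{2R}$, so
\[\|\lambda_{6R}\|^2\le C\|\lambda_{2R}\|^2\le CR^nV(4R).\]
Moreover $\kappa(\lambda_{6R},\mu)\ge V(4R)\,\mu(\R^n)$. The
Cauchy--Schwarz inequality now bounds $\mu(\R^n)$, and we obtain
\begin{equation}\label{est1}
\langle u,\mu\rangle\le C\,\Psi(R/2)\,\bigl[R^n/V(4R)\bigr]^{1/2}\,\|\mu\|.
\end{equation}

Next divide $\R^n$ into congruent cubes $I$ of diameter~$r_0$. By
\eqref{diag}, $\sum\mu(I)^2\le C\|\mu\|^2$. For a cube meeting the shell,
let $u_I$ be the supremum of $u$ over their intersection. Then
$u_I\le C\int_{I-S(\varphi)}k\,dx$. The sets $I-S(\varphi)$ lie in
$B_{4R}$ and have bounded overlap, whence
$\sum u_I^2\le C\Psi(R/2)V(4R)$. Therefore
\begin{equation}\label{est2}
\langle u,\mu\rangle\le\sum u_I\,\mu(I)\le
C\bigl[\Psi(R/2)\,V(4R)\bigr]^{1/2}\,\|\mu\|.
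\end{equation}

In the product of \eqref{est1} and \eqref{est2} the quantity $V(4R)$
cancels:
\[\langle u,\mu\rangle^2\le C\,\Psi(R/2)^{3/2}R^{n/2}\,\|\mu\|^2.\]
Now let $\mu\in\E^+$ be carried by $\{|x|\ge2^L\}$. Since $\kappa\ge0$,
the energies of its traces on the dyadic shells add up to at most
$\|\mu\|^2$. Hence
\[\langle u,\mu\rangle^2\le C\|\mu\|^2\sum_{l\ge L}\Psi(2^{l-1})^{3/2}\,2^{nl/2}.\]
By \eqref{test} the last sum tends to zero as $L\to\infty$. So $\kappa$
is consistent by Lemma~\ref{l:tail}.

\subsection{Necessity}

Assume that \eqref{test} fails. Put $L_1:=1$. Given~$L_j$, apply
Lemma~\ref{l:block} to the majorant $\frac13\Psi(2\sqrt nL_jr)$, for
which \eqref{test} also fails. Let $Q_j$ be the resulting polynomial and
$D_j$ its degree, and put $L_{j+1}:=7L_jD_j$. Then
$\sum_{i<j}L_iD_i\le L_j/6$. Hence a finite sum $\sum L_jx_j$ with
$x_j\in\Z^n$ and $|x_j|_\infty\le3D_j$ vanishes only if all the $x_j$ do.
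Consequently,
\begin{equation}\label{indep}
\int\prod_{j\le J}T_j(L_jt)\,dt=\prod_{j\le J}\int T_j
\quad\text{whenever }\deg T_j\le3D_j.
\end{equation}

The products $\prod_{j\le J}(1+Q_j(L_jt))$ are nonnegative. Their
coefficients converge to a positive definite function
$\tau:\Z^n\to[0,1]$, namely
\[\tau\Bigl(\sum L_jx_j\Bigr)=\prod_{x_j\ne0}\widehat Q_j(x_j)\quad
\text{for }|x_j|_\infty\le D_j,\]
with $\tau=0$ at all other points. Choose an even $C^\infty$ function
$\eta\ge0$, supported in~$B_{1/4}$, with $\int\eta^2\,dx=1$. Put
$\psi:=\eta*\eta$ and
\[k(y):=\psi(y)+\sum_{x\in\Z^n}\tau(x)\,\psi(y-x).\]
Both terms are smooth, nonnegative and positive definite.

Let $|y|\ge1$ and $k(y)\ne0$. Then $|y-x|<1/2$ for a unique
$x=\sum_{i\le j}L_ix_i$ with $x_j\ne0$, and
$|y|\le2\sqrt nL_j|x_j|_\infty$. Hence
$k(y)\le\widehat Q_j(x_j)\le\Psi(|y|)$, which proves~\eqref{maj}.

For $\nu\in\E$ we have $|\nu|*\eta\in L^2$ and
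\begin{equation}\label{strict}
\|\nu\|^2\ge\int(\nu*\eta)^2\,dx.
\end{equation}
If $\varphi$ is continuous with compact support, then $|\varphi|$ is
dominated by a finite combination of translates of~$\eta$, so
$\nu*\varphi\in L^2$. If $\|\nu\|=0$, then $(\nu*\varphi)*\eta=0$. The
Fourier transform of $\eta$ is nonzero almost everywhere, so
$\nu*\varphi=0$ for all~$\varphi$. Thus $\kappa$ is strictly positive
definite.

For measures on $\Z^n$ we have
\[\|\nu\|^2=\|\nu\|_\tau^2+\|\nu\|^2_{\ell^2},\qquad\text{where }
(\mu,\nu)_\tau:=\iint\tau(x-y)\,d\mu(x)\,d\nu(y).\]
Put
\[b_j:=\int Q_j^2\ge c,\qquad
\nu_j:=b_j^{-1}\sum_x\widehat Q_j(x)\,\varepsilon_{L_jx}.\]
These positive measures have disjoint supports in $\Z^n\setminus\{0\}$,
and $\|\nu_j\|^2_{\ell^2}=1/b_j\le C$. By Parseval's formula and
\eqref{indep}, for $i\ne j$,
\[(\varepsilon_0,\nu_j)_\tau=(\nu_i,\nu_j)_\tau=1,\qquad
\|\nu_j\|_\tau^2=b_j^{-2}\int Q_j^2\,(1+Q_j)\le C.\]
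Hence the measures $\nu_j-\varepsilon_0$ are bounded and pairwise
orthogonal for $(\cdot,\cdot)_\tau$. (For the classical Riesz products
this orthogonality is a well-known device; see Peyri\`ere~\cite{P}.) The
averages $\mu_J:=J^{-1}\sum_{j\le J}\nu_j$ therefore satisfy
\begin{equation}\label{conv}
\|\mu_J-\varepsilon_0\|_\tau\to0,\qquad\|\mu_J\|_{\ell^2}\to0,\qquad
(\varepsilon_0,\mu_J)_\tau=1.
\end{equation}

By \eqref{conv}, $(\mu_J)$ is a strong Cauchy sequence with
$\|\mu_J\|\to1$, and $\mu_J*\eta\to0$ in~$L^2$. If it had a strong limit
$\lambda\in\E^+$, then \eqref{strict} would give $\lambda*\eta=0$, so
$\lambda=0$. This contradicts $\|\mu_J\|\to1$. Thus $\E^+$ is incomplete,
and $\kappa$ is not consistent by Lemma~\ref{l:G}.

For $\mu\in\E^+_{\Z^n\setminus\{0\}}$,
\[\|\mu-\varepsilon_0\|^2=1+\|\mu-\varepsilon_0\|_\tau^2+\|\mu\|_{\ell^2}^2.\]
By \eqref{conv} the infimum is~$1$. It is not attained, since the last
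two terms cannot both vanish. So $\varepsilon_0$ has no orthogonal
projection onto this cone.

Finally, take $F:=\{x\in\Z^n\setminus\{0\}:\tau(x)>0\}$, $\chi:=0$, and
$g:=\tau=\kappa(\cdot,\varepsilon_0)$ on~$F$. Then \eqref{dom} holds.
Every admissible $\mu$ has $(\varepsilon_0,\mu)_\tau=1$, so that
$\|\mu\|>\|\mu\|_\tau\ge1$. The measures $\mu_J$ are admissible and
$\|\mu_J\|\to1$. Hence this Gauss problem has no solution, and (G)
fails.\hfill$\square$

\begin{thebibliography}{00}

\bibitem{Car} Cartan, H.: Th\'eorie du potentiel newtonien: \'energie,
capacit\'e, suites de potentiels. Bull. Soc. Math. France {\bf 73},
74--106 (1945)

\bibitem{CF} Chung, K.L., Fuchs, W.H.J.: On the distribution of values of
sums of random variables. Mem. Amer. Math. Soc. {\bf 6} (1951)

\bibitem{D1} Deny, J.: Les potentiels d'\'energie finie. Acta Math.
{\bf 82}, 107--183 (1950)

\bibitem{D2} Deny, J.: Sur la d\'efinition de l'\'energie en th\'eorie du
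potentiel. Ann. Inst. Fourier {\bf 2}, 83--99 (1950)

\bibitem{FH} Faraut, J., Harzallah, K.: Distances hilbertiennes
invariantes sur un espace homog\`ene. Ann. Inst. Fourier {\bf 24}(3),
171--217 (1974)

\bibitem{F1} Fuglede, B.: On the theory of potentials in locally compact
spaces. Acta Math. {\bf 103}, 139--215 (1960)

\bibitem{F2} Fuglede, B.: Caract\'erisation des noyaux consistants en
th\'eorie du potentiel. C.~R. Acad. Sci. Paris {\bf 255}, 241--243 (1962)

\bibitem{F4} Fuglede, B.: Symmetric function kernels and sweeping of
measures. Anal. Math. {\bf 42}, 225--259 (2016); arXiv:1605.08660

\bibitem{H} Helgason, S.: Groups and Geometric Analysis. Academic Press,
Orlando (1984)

\bibitem{Ka} Kaufman, R.: On the theorem of Jarn\'\i k and Besicovitch.
Acta Arith. {\bf 39}, 265--267 (1981)

\bibitem{Ko} Koornwinder, T.H.: Jacobi functions and analysis on
noncompact semisimple Lie groups. In: Special Functions: Group
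Theoretical Aspects and Applications, 1--85. Reidel, Dordrecht (1984)

\bibitem{P} Peyri\`ere, J.: \'Etude de quelques propri\'et\'es des
produits de Riesz. Ann. Inst. Fourier {\bf 25}(2), 127--169 (1975)

\bibitem{W} Wolf, J.A.: Harmonic Analysis on Commutative Spaces. Amer.
Math. Soc., Providence (2007)

\bibitem{Z13} Zorii, N.: Equilibrium problems for infinite dimensional
vector potentials with external fields. Potential Anal. {\bf 38},
397--432 (2013)

\bibitem{Z14} Zorii, N.: Necessary and sufficient conditions for the
solvability of the Gauss variational problem for infinite dimensional
vector measures. Potential Anal. {\bf 41}, 81--115 (2014);
arXiv:1207.0604

\bibitem{Z24} Zorii, N.: Minimum energy problems with external fields on
locally compact spaces. arXiv:2207.14342

\end{thebibliography}
\end{document}
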